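\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\dv}{{\rm div}}
\newcommand{\ov}{\overline}
\def\sq{\hbox{\rlap{$\sqcap$}$\sqcup$}}
\def\noi{\noindent}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Trace coefficients and a sum rule\\ for nonlinear eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the eigenvalues of the quadratic family $L(\lambda)=-\triangle+(P(x)-\lambda)^2$ in $L^2(\R^d)$, for a positive elliptic polynomial $P$ of degree $m\geq2$. In odd dimension the first terms of its semiclassical trace formula vanish, and Aboud and Robert conjectured that the next one does not. We prove this conjecture for every odd $d$ and every $P$. For homogeneous $P$, in every dimension, we then express the zeta function of the eigenvalues exactly as an integral over Brownian loops. We deduce the asymptotics of the sum of the distances from the eigenvalues to the half-lines $\arg\lambda=\pm\frac{m\pi}{2(m+1)}$. It is given by Schwinger's pair creation formula.
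\end{abstract}

\section{Introduction}

We consider in $L^2(\R^d)$ the operators
\begin{equation}
L(\lambda)=-\triangle_x+(P(x)-\lambda)^2,\qquad\lambda\in\C .
\end{equation}
Here $P$ is a real polynomial of degree $m\geq2$ which is positive elliptic: its homogeneous part $P_m$ of degree $m$ is positive outside the origin. A number $\lambda$ is an eigenvalue if $L(\lambda)$ is not injective. Such eigenvalues produce non-analytic solutions for sums of squares of vector fields \cite{chr,chl,hrw}.

For $d=1$ they were found by Pham The Lai and Robert \cite{phro}, see also Christ \cite{chr}. Chanillo, Helffer and Laptev \cite{chl} used Lidskii's theorem to reach $d=2,3$ for large $m$. Helffer, Robert and Wang \cite{hrw} made the trace semiclassical and obtained eigenvalues for every even $d$. For odd $d$ their leading term is zero, and they expected some later term to survive. To describe the situation, put
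\begin{equation}
\hat L(z)=-\hbar^2\triangle_x+(P(x)-z)^2,\qquad\rho=\frac{d(m+1)}m .
\end{equation}

\begin{theorem}[Aboud and Robert \cite{ar}]
Let $P$ be homogeneous and let $f(\lambda)=(\lambda+t)^{-k}$, with $t>0$ and $k>\rho$. As $\hbar\searrow0$, the sum of $f$ over the eigenvalues of $\hat L$ has an expansion $\sum_{j\geq0}C^{(d)}_{2j}(f)\hbar^{2j-d}$. If $d$ is odd and $d\geq4j+1$, then $C_{2j}^{(d)}(f)=0$.
\end{theorem}

The first coefficient left by this theorem is $C^{(d)}_{2j}$ with $d=4j-1$ or $d=4j-3$. Aboud and Robert conjectured \cite[Section 4]{ar} that it is never identically zero. They verified this for $d=1,3$. For $d=5,7$ they treated convex polynomials (under further conditions if $d=5$) and some examples, and $d\geq9$ was left open. The same state of the question is reported in \cite{ajr}. Little has been published on the position of the eigenvalues when $d\geq2$. For $P=|x|^2$ they avoid the sector $|\arg\lambda|<\pi/3$ if $d=1$, and the same was observed numerically for $d=2,3$ (see \cite{ajmr,ajr}).

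Our first result is that {\em the conjecture of Aboud and Robert holds in every odd dimension, for every $P$} (Theorem \ref{main}). With $\eta(s)=\sum_{n\geq1}(-1)^{n+1}n^{-s}$, we find
$$
C^{(d)}_{2j}(f)=(-1)^{j+1}\frac{2\eta(2j)}{(2\pi)^d}\int_{\R^d}f'(P)|\nabla P|^{2j}dx\qquad(d=4j-1).
$$
For $d=4j-3$ the coefficient involves the second and third derivatives of $P$, and we write it, up to the sign $(-1)^j$, as the integral of a sum of squares.

We then show what the quantity $|\nabla P|^{(d+1)/2}$ measures in the spectrum. Let $P$ be homogeneous, let $d$ have any parity, and let $\lambda_n$ be the eigenvalues of $L$ in the upper half-plane. Put
\begin{equation}\label{defmu}
\theta_m=\frac{m\pi}{2(m+1)},\qquad\mu_n=e^{-i\theta_m}\lambda_n .
\end{equation}
It turns out that $\Im\mu_n\geq0$, so that $\Im\mu_n$ is the distance from $\lambda_n$ to the half-line $\arg\lambda=\theta_m$. Our second result is {\em an exact formula for $\sum\mu_n^{-w}$} (Theorem \ref{zeta}). Its imaginary part gives our third result (Theorem \ref{sumrule}), the sum rule
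$$
\sum_{|\lambda_n|\leq R}\Im\mu_n\;\sim\;\frac{\eta\big(\frac{d+1}2\big)}{2(2\pi)^d}\int_{P(x)\leq R}|\nabla P(x)|^{\frac{d+1}2}dx,\qquad R\to+\infty .
$$
This is invisible in the leading term of the counting function. On average, the angle between an eigenvalue of modulus $R$ and the half-line is only of order $R^{-(d+1)(m+1)/2m}$. The sum rule also shows that radial polynomials are determined by their spectrum. Ellipticity is used throughout, and we make no claim about non-elliptic $P$.

The method is to replace the parametrix of \cite{ar} by the Feynman--Kac formula. Along a loop, the mean of $(P-z)^2$ is a variance plus a square, so the dependence on $z$ is an explicit Gaussian. Expansions along centred loops are a standard tool of the worldline method in quantum electrodynamics \cite{schu}. The Gaussian averages of Section 5 are of the kind met in the derivative expansion of its effective action \cite{gush}. Section 6 uses the complex dilations of Aguilar and Combes \cite{agco}.

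\section{Nonlinear eigenvalue problems}

We collect the known facts that we need. The operator $\hat L(z)$ is defined by its quadratic form on
$$
{\mathcal V}=\{u\in H^1(\R^d):\ Pu\in L^2(\R^d)\}.
$$
For real $z$ it is self-adjoint and positive definite, and $\hat L(z)^{-1/2}$ belongs to the Schatten class ${\mathcal C}^p$ for every $p>\rho$. We write $\Sp[\hat L]$ for the eigenvalues, repeated according to their algebraic multiplicities. None of them is real, and they occur in conjugate pairs. The next statement follows from the inequality of Weyl and the theorem of Lidskii, applied to a linearization of $\hat L$. See \cite[Sections 2 and 5]{ar} and \cite{gokr}.

\begin{theorem}
The series $\sum_{\lambda\in\Sp[\hat L]}|\lambda|^{-p}$ converges for every $p>\rho$. For every integer $k>\rho+1$ and every $z\notin\Sp[\hat L]$,
\begin{equation}\label{lid}
\sum_{\lambda\in\Sp[\hat L]}(\lambda-z)^{-k}=-\frac1{(k-1)!}\Tr\partial_z^{k-1}\big(\hat L(z)^{-1}\hat L'(z)\big).
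\end{equation}
\end{theorem}

\section{Brownian loops}

A bar will denote the mean over $\tau\in[0,1]$. Take a Brownian bridge on $[0,1]$ for the generator $\triangle$ in $\R^d$, and subtract its mean. We obtain a centred Gaussian loop $b(\tau)$ with $\ov b=0$. Its coordinates are independent, each with covariance $2G(\tau-\tau')$, where
$$
G(\tau)=\sum_{n\neq0}\frac{e^{2i\pi n\tau}}{(2\pi n)^2}.
$$
All the moments of $\|b\|_\infty$ are finite. Put $X=\ov{b_1^2}$. Expanding in Fourier series, we see that $X$ is a sum of independent exponential variables with means $(\pi n)^{-2}$, $n\geq1$. This law is classical \cite{bpy}. We have
\begin{equation}\label{lawX}
\E\,e^{-y^2X}=S(y):=\frac y{\sinh y},\qquad
\E X^\nu=\frac{2\Gamma(\nu+1)\eta(2\nu)}{\pi^{2\nu}}\quad(\Re\nu>0).
\end{equation}
The second formula comes from the partial fractions of $S$, which give ${\mathbb P}(X>v)=2\sum_{n\geq1}(-1)^{n+1}e^{-\pi^2n^2v}$. Since $S$ decays rapidly, $1/X$ has finite moments too. The Taylor coefficients of $S(y)=\sum\sigma_jy^{2j}$ are
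\begin{equation}\label{sigma}
\sigma_j=2(-1)^j\pi^{-2j}\eta(2j),\qquad j\geq1 .
\end{equation}

We introduce the mean and the variance of $P$ along a loop,
$$
M(x,\varepsilon)=\ov{P(x+\varepsilon b)},\qquad
V(x,\varepsilon)=\ov{\big(P(x+\varepsilon b)-M(x,\varepsilon)\big)^2}.
$$
The mean of $(P-z)^2$ along the loop is $V+(M-z)^2$. We apply the Feynman--Kac formula \cite{sim} and translate $x$ by the mean of the bridge. For real $z$ this gives
\begin{equation}\label{fk}
\Tr e^{-T\hat L(z)}=(4\pi\hbar^2T)^{-d/2}\int_{\R^d}\E\big[e^{-TV-T(M-z)^2}\big]dx,\qquad\varepsilon=\hbar\sqrt T .
\end{equation}

\begin{proposition}\label{heat}
Let $z$ be real and let $k>\rho+1$ be an integer. With $\varepsilon=\hbar\sqrt T$,
\begin{equation}\label{basic}
\sum_{\lambda\in\Sp[\hat L]}(\lambda-z)^{-k}=\frac1{(k-1)!}\int_0^\infty\!\!\int_{\R^d}
\frac{\E\big[e^{-TV}\partial_z^ke^{-T(M-z)^2}\big]}{(4\pi\hbar^2T)^{d/2}}\,dx\,\frac{dT}T ,
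\end{equation}
and the integral converges absolutely.
\end{proposition}
{\bf Proof.} We have
\begin{equation}\label{herm}
|\partial_z^ke^{-T(M-z)^2}|\leq C_kT^{k/2}e^{-T(M-z)^2/2}.
\end{equation}
By (\ref{fk}), the $x$-integral in (\ref{basic}) is therefore dominated by $C_kT^{k/2}$ times the heat trace of $-\hbar^2\triangle+\frac12(P-z)^2$. This is $O(T^{(k-\rho)/2})$ at $0$ and exponentially small at infinity, locally uniformly in $z$. For $E\geq0$ put
$$
\Phi_1(E)=-\Tr\partial_z^{k-1}\big((\hat L+E)^{-1}\hat L'\big),\qquad
\Phi_2(E)=\int_0^\infty e^{-TE}\,\partial_z^k\Tr e^{-T\hat L}\,\frac{dT}T .
$$
By (\ref{lid}) and (\ref{fk}), we have to show that $\Phi_1(0)=\Phi_2(0)$.

The operator in $\Phi_1$ is a linear combination of products of $a$ factors $(\hat L+E)^{-1}\hat L'$ and $a'$ factors $(\hat L+E)^{-1}$, with $a+2a'=k$. Since $\|(\hat L+E)^{-1/2}\hat L'\|\leq2$, these factors tend to $0$ in ${\mathcal C}^k$ and ${\mathcal C}^{k/2}$ respectively as $E\to\infty$. So $\Phi_1(E)\to0$, and clearly $\Phi_2(E)\to0$. For an integer $n>\rho/2$, both functions have the $n$-th derivative
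$$
(-1)^n(n-1)!\,\partial_z^k\Tr(\hat L+E)^{-n}.
$$
Their difference is thus a polynomial which tends to $0$ at infinity. \sq

\section{A trace formula}

In this section and the next one we fix a real $z<\min P$ and an integer $k>\rho+1$, and we put $f(\lambda)=(\lambda-z)^{-k}$. The polynomial $P$ need not be homogeneous. We write $[\varepsilon^n]F$ for the coefficient of $\varepsilon^n$ in the Taylor series of $F$.

\begin{theorem}\label{trace}
As $\hbar\searrow0$ we have a complete asymptotic expansion
\begin{equation}\label{expansion}
\sum_{\lambda\in\Sp[\hat L]}f(\lambda)\asymp\sum_{j\geq0}C_{2j}^{(d)}(f)\hbar^{2j-d}.
\end{equation}
It is uniform for polynomials $P$ of degree $m$ with bounded coefficients and $P-z\geq c\langle x\rangle^m$, $c>0$ fixed. If $d$ is odd, then
\begin{equation}\label{coef}
C_{2j}^{(d)}(f)=-\frac{2\pi}{(4\pi)^{\frac{d+1}2}}\sum_{a,\,l}\frac1{4^l\,l!}\int_{\R^d}[\varepsilon^{2j}]\,\E\Big[\frac{(-V)^a}{a!}f^{(2l+1)}(M)\Big]dx ,
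\end{equation}
where the sum is over the integers $0\leq a\leq j$ and $l=j+a-\frac{d+1}2\geq0$.
\end{theorem}
{\bf Proof.} Put $Y=P(x+\varepsilon b)-z$. The function under the expectation in (\ref{basic}) is
$$
F=T^{k/2}H_k(\sqrt T\,\ov Y)\,e^{-T\ov{Y^2}},
$$
where $H_k$ is the Hermite polynomial. Every derivative of $P$ is $O(P-z)$, so $|\partial_\varepsilon^nY|\leq C_n\|b\|_\infty^nY$. Hence
$$
|\partial_\varepsilon^nF|\leq C_n\|b\|_\infty^n\,T^{k/2}e^{-T\ov{Y^2}/2}.
$$
By Jensen's inequality in $\tau$,
$$
\int e^{-T\ov{Y^2}/2}dx\leq\int e^{-T(P(x)-z)^2/2}dx\leq CT^{-d/2m}e^{-cT}.
$$
We expand $F$ by Taylor's formula in $\varepsilon$ and then put $\varepsilon=\hbar\sqrt T$. The remainder of order $n$ contributes at most
$$
C\hbar^{n-d}\int_0^\infty T^{(n+k-\rho)/2-1}e^{-cT}dT=O(\hbar^{n-d}).
$$
The odd terms vanish, because $b$ and $-b$ have the same law. This proves (\ref{expansion}) and its uniformity.

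Since $V=O(\varepsilon^2)$, only the terms $(-TV)^a/a!$ with $a\leq j$ in $e^{-TV}$ contribute to the coefficient of $\varepsilon^{2j}$. The $T$-integral of such a term is
$$
\int_0^\infty T^{n/2-1}\partial_z^ke^{-T(M-z)^2}dT=\Gamma(n/2)\,\partial_z^k(M-z)^{-n},\qquad n=2j+2a-d .
$$
This identity is clear for $n>0$, and it extends analytically to $n>-k$ by (\ref{herm}). Let $d$ be odd, so that $n$ is odd. If $n<0$, the right side vanishes, since $(M-z)^{-n}$ is then a polynomial of degree at most $d<k$. If $n=2l+1>0$, it equals
$$
-(k-1)!\,\frac{\Gamma(l+\frac12)}{(2l)!}f^{(2l+1)}(M)=-(k-1)!\,\frac{\sqrt\pi}{4^l\,l!}f^{(2l+1)}(M).
$$
This gives (\ref{coef}). Each integrand there is $O(\langle x\rangle^{m(d-k)})$, hence integrable. \sq

\medskip
By uniqueness of asymptotic expansions, these are the coefficients of \cite{ar}. For $d\geq4j+1$ the sum in (\ref{coef}) is empty, so we recover their vanishing theorem. It has one term for $d=4j-1$ and two terms for $d=4j-3$.

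\section{$(4j-1)$-$d$ and $(4j-3)$-$d$ cases}

We now prove the conjecture. We write $P''$ for the Hessian matrix and $|P''|$ for its Hilbert--Schmidt norm.

\begin{theorem}\label{main}
Let $j\geq1$ and let $d=4j-1$ or $d=4j-3$. For every positive elliptic polynomial $P$,
$$
\boxed{(-1)^jC^{(d)}_{2j}(f)>0 .}
$$
More precisely,
\begin{align}
C^{(4j-1)}_{2j}(f)&=(-1)^{j+1}\frac{2\eta(2j)}{(2\pi)^{4j-1}}\int f'(P)|\nabla P|^{2j}dx,\label{f1}\\
C^{(1)}_2(f)&=\frac1{16}\int f'''(P)P'^2dx,\label{f2}\\
C^{(5)}_4(f)&=-\frac1{15360\,\pi^2}\int\Big(8f'(P)(\triangle P)^2+f'''(P)|\nabla P|^4\Big)dx.\label{f3}
\end{align}
For $j\geq3$ there is $c_j>0$, depending only on $j$, such that
\begin{equation}\label{f4}
(-1)^jC^{(4j-3)}_{2j}(f)\geq c_j\int\Big(|f'(P)|\,|\nabla P|^{2j-4}|P''|^2+|f'''(P)|\,|\nabla P|^{2j}\Big)dx .
\end{equation}
\end{theorem}
{\bf Proof.} Since $f'(P)<0$ and $f'''(P)<0$, the first assertion follows from the others.

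Put $g=|\nabla P|$, which vanishes only on a null set. At a point where $g\neq0$, we use an orthonormal basis whose first vector is $\nabla P/g$. Subscripts of $P$ denote derivatives in this basis. Then $M=P+\varepsilon^2M_2+\cdots$ and $V=\varepsilon^2V_2+\varepsilon^3V_3+\varepsilon^4V_4+\cdots$. With $Z=P''(b,b)$,
\begin{gather*}
M_2=\tfrac12\ov Z,\qquad V_2=g^2X,\qquad V_3=g\,\ov{b_1Z},\\
V_4=\tfrac14\big(\ov{Z^2}-(\ov Z)^2\big)+\tfrac13g\,\ov{b_1P'''(b,b,b)} .
\end{gather*}
The term $a=j$ of (\ref{coef}) involves only $\E(-V_2)^j/j!=\sigma_jg^{2j}$. For $d=4j-1$ it is the only term, and (\ref{sigma}) gives (\ref{f1}).

Now let $d=4j-3$. We write $(-V)^a/a!=[t^a]e^{-tV}$ in the term $a=j-1$, and obtain
\begin{multline}\label{two}
C^{(d)}_{2j}(f)=-\frac{2\pi}{(4\pi)^{\frac{d+1}2}}\int\Big(\tfrac14\sigma_jg^{2j}f'''(P)\\
+[t^{j-1}]\,\E\Big[e^{-tV_2}\Big(f''(P)M_2+f'(P)\big(\tfrac12t^2V_3^2-tV_4\big)\Big)\Big]\Big)dx .
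\end{multline}
For $j=1$ we have $\sigma_1=-\frac16$ and $\E M_2=P''/12$, and one integration by parts gives (\ref{f2}). From now on
$$
N=2j\geq4 .
$$
The right side of (\ref{two}) is linear in $f$, and $f(P)$ is a superposition of the functions $e^{-\beta P}$, $\beta>0$, with the positive weight $e^{\beta z}\beta^{k-1}/(k-1)!$. So it is enough to study that expression for $f(P)=e^{-\beta P}$.

\medskip\noi{\em Step 1: the Gaussian averages.} The indices $i,i'$ will run from $2$ to $d$. We put
\begin{gather*}
p=P_{11},\qquad\ell=\sum_iP_{ii},\qquad q=\sum_iP_{1i}^2,\qquad r=\sum_{i,i'}P_{ii'}^2,\\
A=gP_{111},\qquad B=g\sum_iP_{1ii},\qquad u=\beta g^2 .
\end{gather*}
Let $y^2=tg^2$, and let $\langle\cdot\rangle$ be the expectation with density $e^{-tV_2}/S(y)$. The loop is still Gaussian for this law. The only change is that $b_1$ has covariance $2G_y$, where
$$
G_y(\tau)=\sum_{n\neq0}\frac{e^{2i\pi n\tau}}{(2\pi n)^2+4y^2}.
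$$
Wick's formula and $\ov G=\ov{G_y}=0$ give
\begin{align*}
\langle M_2\rangle&=p\,G_y(0)+\ell\,G(0),\\
\langle V_3^2\rangle&=8g^2\big(6p^2\,\ov{G_y^3}+8q\,\ov{G_y^2G}+2r\,\ov{G_yG^2}\big),\\
\langle V_4\rangle&=2p^2\big(G_y(0)^2-\ov{G_y^2}\big)+4q\big(G_y(0)G(0)-\ov{G_yG}\big)+2r\big(G(0)^2-\ov{G^2}\big)\\
&\quad+4A\,G_y(0)^2+4B\,G_y(0)G(0).
\end{align*}
Formula (\ref{two}) becomes
\begin{equation}\label{CQ}
C^{(d)}_{2j}=\frac{\pi\beta\sigma_j}{2(4\pi)^{\frac{d+1}2}}\int W{\mathcal Q}\,dx,\qquad W=e^{-\beta P}g^{N-4},\qquad{\mathcal Q}=\frac{[y^N](S{\mathcal B})}{\sigma_j},
\end{equation}
with
\begin{equation}\label{defB}
{\mathcal B}=g^4\big(\beta^2-4t\beta\langle M_2\rangle-4t^2\langle V_4\rangle+2t^3\langle V_3^2\rangle\big).
\end{equation}
The integrals over $\tau$ are elementary and are listed in the Appendix. With $c=y\coth y$, they give
\begin{align}\label{B}
{\mathcal B}={}&u^2-(c-1)up-\tfrac13y^2u\ell-(c-1)^2A-\tfrac13y^2(c-1)B+(y^2+2-c-c^2)p^2\nonumber\\
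&+\Big((c-1)(3-\tfrac14c)-\tfrac{11}{12}y^2\Big)q+\Big(y^2-(c-1)(3+\tfrac13y^2)\Big)r .
\end{align}
Put
$$
\omega=-\frac{\sigma_{j-1}}{\sigma_j}=\pi^2\frac{\eta(N-2)}{\eta(N)},\qquad\kappa=\frac N2-\frac\omega{2(N-1)} .
$$
We have $yS'=S(1-c)$ and $yc'=c-c^2+y^2$. Hence the coefficients of $y^N$ in $Sc$, $Sc^2$, $y^2S$ and $y^2Sc$, divided by $\sigma_j$, are respectively
$$
1-N,\qquad\tfrac12\big((N-1)(N-2)-\omega\big),\qquad-\omega,\qquad(N-3)\omega .
$$
Therefore
\begin{align}\label{Q}
{\mathcal Q}={}&u^2+Nup+\tfrac\omega3u\ell-\tfrac12(N^2+N-\omega)A-\tfrac\omega3(N-2)B+\tfrac12(5N-N^2-\omega)p^2\nonumber\\
&+\Big(\tfrac{25}{24}\omega-3N-\tfrac18N(N-1)\Big)q+\Big(3N-\tfrac\omega3(N+1)\Big)r .
\end{align}

\medskip\noi{\em Step 2: integrations by parts.} We write $F_1\equiv F_2$ when $\int W(F_1-F_2)dx=0$. Put
$$
v=(N-1)p+\ell,\qquad\delta=v-u .
$$
Since $\nabla g=(P_{11},\dots,P_{1d})$, we have for any function $\varphi$
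$$
\dv(W\varphi\nabla P)=W\big(\nabla P\cdot\nabla\varphi+(\delta-2p)\varphi\big).
$$
We apply this with $\varphi=u$, $\varphi=p$ and $\varphi=\triangle P$, and we also compute $\dv(WP''\nabla P)$. These four vector fields are locally Lipschitz, even when $N=4$, and they decay rapidly together with their divergences. We obtain
\begin{gather*}
u\delta\equiv0,\qquad A+2q+p(\delta-2p)\equiv0,\qquad A+B+(p+\ell)(\delta-2p)\equiv0,\\
A+B+(N-3)p^2+(N-2)q+r-up\equiv0 .
\end{gather*}
The last three relations are equivalent to
\begin{gather}
A\equiv2p^2-p\delta-2q,\qquad B\equiv p\ell-(N-4)q-r,\label{AB}\\
\ell\delta-p\ell-(N-2)q-r\equiv0 .\label{R2}
\end{gather}
We insert (\ref{AB}) in (\ref{Q}), and use $u+\delta=v$ and $u-(N-2)p=p+\ell-\delta$. This gives
\begin{align*}
{\mathcal Q}\equiv{}&u^2+Npv+(N-1)\kappa\,p\delta+\tfrac\omega3\ell(p+\ell-\delta)-(N-1)(N+\kappa)p^2\\
&+\Big(\tfrac18(7N^2-15N)+\tfrac\omega{24}+\tfrac\omega3(N-2)(N-4)\Big)q+(3N-\omega)r .
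\end{align*}
Next we add $\kappa+\frac\omega3$ times the left side of (\ref{R2}). The terms in $\delta$ then add up to $\kappa v\delta$. From $u\delta\equiv0$ we get $v\delta\equiv\delta^2$ and $u^2\equiv v^2-\delta^2$. We arrive at
\begin{equation}\label{sos}
\boxed{{\mathcal Q}\equiv(\kappa-1)\delta^2+{\mathcal R}(p,\ell)+a_1q+a_2r ,}
\end{equation}
where
\begin{align*}
{\mathcal R}(p,\ell)&=v^2+\tfrac\omega3\ell^2+(N-\kappa)p\ell-(N-1)\kappa\,p^2,\\
a_1&=\tfrac18(7N^2-15N)+\tfrac\omega{24}+\tfrac\omega3(N-2)(N-5)-(N-2)\kappa,\\
a_2&=3N-\tfrac43\omega-\kappa .
\end{align*}

\medskip\noi{\em Step 3: the sign.} For $N=4$ we have $\sigma_2=\frac7{360}$, $\omega=\frac{60}7$, $\kappa=\frac47$ and $a_1=a_2=0$. Using $\delta^2\equiv v^2-u^2$ once more, we find
$$
{\mathcal Q}\equiv\tfrac37u^2+\tfrac{24}7(p+\ell)^2 .
$$
Since $p+\ell=\triangle P$, this and (\ref{CQ}) give (\ref{f3}).

Let $N\geq6$. Then $\frac{15}{16}<\eta(N-2)<\eta(N)<1$, so $9.25<\omega<10$ and $2<\kappa<N/2$. Hence
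$$
\kappa-1>0,\qquad a_1>\tfrac18(3N^2-7N)>0,\qquad a_2>\tfrac52N-\tfrac{40}3>0 .
$$
With $n=N-1\geq5$,
$$
{\mathcal R}=\Big(\frac12-\frac1{2n}+\frac\omega{2n^2}\Big)(np)^2+\Big(\frac52+\frac1{2n}+\frac\omega{2n^2}\Big)(np)\ell+\Big(1+\frac\omega3\Big)\ell^2 .
$$
The first coefficient is at least $\frac12-\frac1{8\omega}>0.485$. The second lies between $0$ and $2.8$, and the third exceeds $4.08$. Since $2.8^2=7.84<7.9<4\times0.485\times4.08$, the form ${\mathcal R}$ is positive definite. So the right side of (\ref{sos}) is bounded below by a positive multiple of
$$
u^2+p^2+2q+r=\beta^2g^4+|P''|^2 .
$$
As $\sigma_j$ has the sign $(-1)^j$, (\ref{CQ}) gives (\ref{f4}). \sq

\begin{remark}
For $d=1,3$ our constants are $\frac1{16}$ and $\frac1{48\pi}$. They agree with \cite[Theorem 6.1]{ar} except for the overall sign, which we find to be the opposite one and which does not affect the conjecture. Our formulas for $d=5,7$ were derived independently of the longer expressions in \cite[Section 7]{ar}. They are positive, like the numerical values reported there.
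\end{remark}

\begin{remark}
Theorem \ref{main} completes the approach of \cite{hrw,ar} to the existence of eigenvalues. Let $d\geq3$ be odd, and let $P$ be any positive elliptic polynomial. Take $z=-1$ and $\hbar=s^{m+1}$, and replace $P(x)$ by $s^mP(x/s)$, which tends to $P_m$ as $s\searrow0$. The eigenvalues become $s^m\lambda$, with $\lambda\in\Sp[L]$. By Theorem \ref{trace}, $\sum f(s^m\lambda)$ is equivalent to a non-zero multiple of $\hbar^{2j-d}$, and $2j<d$. So $\Sp[L]$ is infinite.
\end{remark}

\section{Location of the eigenvalues}

In the rest of the paper $P$ is homogeneous, $\hbar=1$, and $d\geq1$ is arbitrary. We use the notation (\ref{defmu}) and put $\phi_n=\arg\mu_n$. The sum rule requires the following preliminary information.

\begin{proposition}\label{loc}
There is a constant $C$ such that $0\leq\phi_n\leq C|\mu_n|^{-(m+1)/2m}$ for every $n$.
\end{proposition}
{\bf Proof.} Let $\lambda=|\lambda|e^{i\psi}$ be an eigenvalue with $\Im\lambda>0$. The imaginary part of $\langle L(\lambda)u,u\rangle=0$ gives $\Re\lambda\,\|u\|^2=\langle Pu,u\rangle$, so $0<\psi<\pi/2$. For $|\Im\theta|<\frac\pi{2(m+1)}$, consider
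$$
L_\theta=-e^{-2\theta}\triangle+(e^{m\theta}P-\lambda)^2:\ {\mathcal V}\to{\mathcal V}^* .
$$
The operator $e^{(1-m)\theta}L_\theta$ is a compact perturbation of the coercive operator $-e^{-(m+1)\theta}\triangle+e^{(m+1)\theta}P^2$. So $L_\theta$ is a holomorphic Fredholm family of index $0$. The set of $\theta$ for which it has a kernel is either discrete or the whole strip. It contains $0$, and real dilations show that it is invariant under real translations. Hence it is the whole strip.

We choose $\theta=\frac1m\log|\lambda|+i\gamma$ and put $h=|\lambda|^{-(m+1)/m}$. For every $|\gamma|<\frac\pi{2(m+1)}$ we get a non-zero $u\in{\mathcal V}$ with
\begin{equation}\label{rot}
(-h^2\triangle+Q^2)u=0,\qquad Q=e^{i(m+1)\gamma}P-e^{i(\psi+\gamma)} .
\end{equation}
If $\psi<\theta_m$, we may take $\gamma=\psi/m$. Then
$$
h^2\|\nabla u\|^2+e^{2i(m+1)\psi/m}\|(P-1)u\|^2=0,
$$
which is impossible because $0<2(m+1)\psi/m<\pi$. Hence $\phi:=\psi-\theta_m\geq0$.

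If $\phi>0$, we take $\gamma=\frac\pi{2(m+1)}-\frac\phi2$. Then
$$
\Re Q=P\sin\tfrac{(m+1)\phi}2+\sin\tfrac\phi2\geq(1+P)\sin\tfrac\phi2 .
$$
We multiply (\ref{rot}) by the conjugate of $u$ divided by $Q$, integrate, and take real parts:
$$
\int\Re Q\,\Big(\frac{|h\nabla u|^2}{|Q|^2}+|u|^2\Big)dx\leq\int\frac{h|\nabla P|}{|Q|}\,\frac{|h\nabla u|}{|Q|}\,|u|\,dx .
$$
If $h|\nabla P|\leq(\Re Q)^2$ everywhere, the right side is at most half of the left side, so that $u=0$. Consequently $\sin^2\frac\phi2\leq h\sup\,|\nabla P|(1+P)^{-2}$. \sq

\section{An exact formula for the zeta function}

From now on $M=M(x,1)$ and $V=V(x,1)$. To a complex number $w$ we associate
$$
\alpha=\frac w{m+1},\qquad\nu=\frac{m\alpha+1}2,\qquad\mbox{so that}\quad\alpha+2\nu=w+1 .
$$
We denote by $J_\nu$, $Y_\nu$, $K_\nu$ the usual Bessel functions.

\begin{theorem}\label{zeta}
For $\Re w>\rho$,
\begin{equation}\label{exact}
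\boxed{\sum_n\mu_n^{-w}=\frac{-\pi(4\pi)^{-\frac{d+1}2}}{(m+1)\Gamma(w)}\int_{\R^d}\!\E\!\int_0^\infty\! t^{\alpha-1}e^{-tM}(2t\sqrt V)^\nu\,(Y_\nu+iJ_\nu)(t\sqrt V)\,dt\,dx .}
\end{equation}
\end{theorem}

We first need some estimates on $M$ and $V$. The random variable
$$
\Lambda=1+\|b\|_\infty+X^{-1/2}
$$
has finite moments of all orders. Recall that $V_2=\ov{(\nabla P(x)\cdot b)^2}$ has the law of $|\nabla P(x)|^2X$.

\begin{lemma}\label{mom}
We have
\begin{gather}
M\geq c\Lambda^{-m}\langle x\rangle^m,\qquad\sqrt V\leq C\Lambda^m\langle x\rangle^{m-1},\label{m1}\\
|M-P(x)|+|\sqrt V-\sqrt{V_2}|\leq C\Lambda^m\langle x\rangle^{m-2}.\label{m2}
\end{gather}
Moreover $\int\E V^{-a}dx<\infty$ for every large enough $a$.
\end{lemma}
{\bf Proof.} Since $\ov b=0$, Jensen's inequality gives
$$
M\geq c\,\ov{|x+b|^m}\geq c(|x|^2+X)^{m/2}.
$$
The other pointwise bounds follow from Taylor's formula and the triangle inequality for the standard deviation.

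For the last assertion, we replace $x$ by $\sqrt Tx$ in (\ref{fk}). By homogeneity,
\begin{equation}\label{fkh}
\Tr e^{-TL(z)}=(4\pi)^{-d/2}\int\E\big[e^{-T^{m+1}V-T(T^{m/2}M-z)^2}\big]dx .
\end{equation}
We integrate this against $T^{n-1}dT\,dz$, and find that $\int_\R\Tr L(z)^{-n}dz$ is a positive multiple of $\int\E V^{-a}dx$, where $a=(n-\frac12)/(m+1)$.

Let $e_1(z)\leq e_2(z)\leq\cdots$ be the eigenvalues of the self-adjoint operator $L(z)$, $z\in\R$. An integration by parts gives $L(z)\geq\dv\big((P-z)x/\langle x\rangle\big)$. Hence
$$
2L(z)\geq\frac{mP}{\langle x\rangle}-d\,|P-z|+(P-z)^2 .
$$
For large $|z|$ the right side is at least $c|z|^{1-1/m}$, as we see by treating separately the region $|P-z|\geq|z|/2$ and its complement. So $e_l(z)\geq c\langle z\rangle^{1/2}$ for all real $z$. By the min-max principle, $e_l(0)\leq2e_l(z)+2z^2\leq Ce_l(z)^4$. Thus $e_l(z)\geq c\langle z\rangle^{1/4}e_l(0)^{1/8}$, and $\int\Tr L(z)^{-n}dz$ is finite for large $n$. \sq

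\medskip\noi{\bf Proof of Theorem \ref{zeta}.} We write (\ref{basic}) in the scaled form (\ref{fkh}), with $k$ large. We multiply it by $e^{isz}$, $s>0$, and integrate over $z\in\R$. On the left we may integrate term by term, since $\Im\lambda_n\geq|\lambda_n|\sin\theta_m$. By the residue theorem, only the eigenvalues of the upper half-plane contribute, and we obtain
$$
\frac{2\pi(-is)^k}{(k-1)!\,s}\sum_ne^{is\lambda_n}.
$$
On the right, (\ref{herm}) bounds the integral of the absolute value by a multiple of $\int\E V^{-(k-1)/(2m+2)}dx$, which is finite. So we may first integrate the Gaussian in $z$. This gives
\begin{equation}\label{poisson}
\sum_ne^{is\lambda_n}=\frac s{(4\pi)^{\frac{d+1}2}}\int_0^\infty\!\!\int_{\R^d}T^{-3/2}e^{-s^2/4T}\,\E\big[e^{isT^{m/2}M-T^{m+1}V}\big]dx\,dT .
\end{equation}

Let $w$ be real and large, and integrate (\ref{poisson}) against $s^{w-1}ds$. The left side gives
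$$
\Gamma(w)\sum_n(-i\lambda_n)^{-w}=\Gamma(w)\,e^{i\pi\alpha/2}\sum_n\mu_n^{-w}.
$$
On the right we use the variables $u=s/\sqrt T$ and $v=sT^{m/2}$. We obtain $\frac2{m+1}(4\pi)^{-(d+1)/2}\int\E\Psi\,dx$, where
$$
\Psi=\int_0^\infty\!\!\int_0^\infty v^{\alpha-1}u^{2\nu-1}e^{ivM-u^2/4-v^2V/u^2}du\,dv
=\int_0^\infty v^{\alpha-1}e^{ivM}{\mathcal K}_\nu(v\sqrt V)\,dv
$$
and ${\mathcal K}_\nu(a)=(2a)^\nu K_\nu(a)$. Fubini's theorem applies because $\int\E V^{-\alpha/2}dx<\infty$.

For $\Re a\geq0$ we have $|{\mathcal K}_\nu(a)|\leq C(1+|a|)^\nu e^{-\Re a}$. Since $M>0$, we can turn the contour to $v=it$, $t>0$. This produces a factor $e^{i\pi\alpha/2}$, which cancels the one on the left. Finally
$$
{\mathcal K}_\nu(ir)=-\frac\pi2(2r)^\nu\big(Y_\nu(r)+iJ_\nu(r)\big),\qquad r>0 .
$$
So (\ref{exact}) holds for large real $w$.

From ${\mathcal K}_\nu'(a)=-(2a)^\nu K_{\nu-1}(a)$ we get, locally uniformly for $\Re\nu>1/2$,
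\begin{equation}\label{Kest}
\big|{\mathcal K}_\nu(ir)-2^{2\nu-1}\Gamma(\nu)\big|\leq C\big(r+r^{\Re\nu+1}\big).
\end{equation}
By (\ref{m1}), the $t$-integral in (\ref{exact}) is then $O(\Lambda^C\langle x\rangle^{-m\Re\alpha})$. Hence both sides of (\ref{exact}) are holomorphic for $m\Re\alpha>d$, that is, for $\Re w>\rho$. \sq

\begin{remark}
Formula (\ref{exact}) explains the role of the parity of $d$. If we sum $\lambda^{-w}$ over the whole spectrum, $Y_\nu+iJ_\nu$ is replaced by $2(Y_\nu\sin\pi\nu-J_\nu\cos\pi\nu)=-2J_{-\nu}$. At $w=\rho$ we have $\nu=\frac{d+1}2$. The function $r^\nu J_{-\nu}(r)$ vanishes at $r=0$ exactly when this number is an integer, and the leading pole then disappears.
\end{remark}

\section{Estimate of the distance to the half-lines}

Put
$$
w_0=\frac{(d-1)(m+1)}{2m},\qquad
\gamma_P=\frac{\eta\big(\frac{d+1}2\big)}{2(2\pi)^d}\int_{P\leq1}|\nabla P|^{\frac{d+1}2}dx .
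$$

\begin{theorem}\label{sumrule}
Let $P$ be homogeneous and positive elliptic, and let $d\geq1$. As $R\to+\infty$,
\begin{equation}\label{sr}
\boxed{\sum_{|\mu_n|\leq R}\Im\mu_n\sim\gamma_PR^{w_0+1}=\frac{\eta\big(\frac{d+1}2\big)}{2(2\pi)^d}\int_{P\leq R}|\nabla P|^{\frac{d+1}2}dx .}
\end{equation}
\end{theorem}
{\bf Proof.} Put $D(w)=w^{-1}\sum_n|\mu_n|^{-w}\sin(w\phi_n)$. We take the imaginary part of (\ref{exact}) for real $w$ and extend analytically. For $\Re w>\rho$ this gives
\begin{equation}\label{D}
D(w)=\frac{\pi(4\pi)^{-\frac{d+1}2}}{(m+1)\Gamma(w+1)}\int_{\R^d}\E\int_0^\infty t^{\alpha-1}e^{-tM}(2t\sqrt V)^\nu J_\nu(t\sqrt V)\,dt\,dx .
\end{equation}
The point is that this integral converges much further to the left than (\ref{exact}). We work in the half-plane
$$
\Pi=\Big\{w:\ m\Re\alpha>\frac{d-1}2-\frac14\Big\}.
$$
It contains $w_0$, and on it $\Re w>-1$ and $2\Re\nu>3/4$. All the estimates below are locally uniform in $w\in\Pi$.

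Poisson's integral for $J_\nu$ shows that
$$
\Big|(2r)^\nu J_\nu(r)-\frac{r^{2\nu}}{\Gamma(\nu+1)}\Big|\leq Cr^{2\Re\nu+2},\qquad r>0 .
$$
So the $t$-integral in (\ref{D}) equals
$$
\frac{\Gamma(w+1)}{\Gamma(\nu+1)}V^\nu M^{-w-1}+O\big(V^{\Re\nu+1}M^{-\Re w-3}\big).
$$
By (\ref{m1}), the region $|x|\leq1$ contributes a function holomorphic in $\Pi$. The function $|\nabla P|^{2\nu}P^{-w-1}$ is homogeneous of degree $-2m\alpha-1$. For $|x|\geq1$ we use (\ref{m1}), (\ref{m2}) and the inequality
$$
|a^{2\nu}-a'^{\,2\nu}|\leq C|a-a'|^{1/2}(a+a')^{2\Re\nu-1/2},\qquad a,a'>0 .
$$
They show that the $t$-integral is
$$
\frac{\Gamma(w+1)}{\Gamma(\nu+1)}V_2^\nu P^{-w-1}+O\big(\Lambda^C|x|^{-2m\Re\alpha-3/2}\big).
$$
The error is integrable for $w\in\Pi$, and the expectation of $V_2^\nu$ is given by (\ref{lawX}). Hence, modulo a function holomorphic in $\Pi$,
$$
D(w)=\frac{2\pi^{1-2\nu}\eta(2\nu)}{(4\pi)^{\frac{d+1}2}(m+1)}\cdot\frac1{2m\alpha+1-d}\int_{|x|=1}|\nabla P|^{2\nu}P^{-w-1}dS .
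$$
So $D$ extends meromorphically to $\Pi$, and its only pole is a simple one at $w_0$. There $2\nu=\frac{d+1}2$, and the residue is
$$
\frac{\eta\big(\frac{d+1}2\big)}{2m(2\pi)^d}\int_{|x|=1}|\nabla P|^{\frac{d+1}2}P^{-w_0-1}dS=(w_0+1)\gamma_P .
$$
For the last equality we used polar coordinates and the relation $d+(m-1)\frac{d+1}2=m(w_0+1)$.

Now consider the Dirichlet series $D_0(w)=\sum_n\phi_n|\mu_n|^{-w}$, and let $w_1\leq\rho$ be its abscissa of convergence. By Proposition \ref{loc}, its coefficients are non-negative and $\phi_n^2\leq C|\mu_n|^{-1}$. The terms of $D-D_0$ are $O(\phi_n^3|\mu_n|^{-\Re w})$, so $D-D_0$ is holomorphic for $\Re w>w_1-1$. Since $D$ has a pole at $w_0$, we have $w_1\geq w_0$. By Landau's theorem $w_1$ is a singular point of $D_0$, hence of $D$, and so $w_1=w_0$.

Thus $D_0(w)-(w_0+1)\gamma_P/(w-w_0)$ is holomorphic near the closed half-plane $\Re w\geq w_0$. We apply the Wiener--Ikehara theorem \cite{kor}, in the variable $w+1$, to the weights $\phi_n|\mu_n|$. It gives $\sum_{|\mu_n|\leq R}\phi_n|\mu_n|\sim\gamma_PR^{w_0+1}$. Since $\phi_n\to0$ and $\Im\mu_n=|\mu_n|\sin\phi_n$, (\ref{sr}) follows. \sq

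\begin{remark}
At the limiting angle $\theta=\frac{i\pi}{2(m+1)}$, the operator $L_\theta$ of Section 6 is formally a multiple of the massless Klein--Gordon operator $-\triangle-(P-\mu)^2$, with electric field $-\nabla P$. The $\mu_n$ play the role of its unstable modes. Twice the right side of (\ref{sr}) is the spatial integral of Schwinger's rate of pair creation for scalar particles \cite{schw}, written in dimension $d+1$. This interpretation is not used in the proofs.
\end{remark}

To turn the sum rule into a statement on averages, we read the number of terms from the first pole of (\ref{exact}).

\begin{corollary}\label{avg}
As $R\to+\infty$,
\begin{equation}\label{count}
\#\{n:|\mu_n|\leq R\}\sim(2\pi)^{-d}\,{\rm vol}\{(x,\xi):\ |\xi|+P(x)\leq1\}\,R^\rho .
\end{equation}
The average of $\phi_n$ over $R\leq|\mu_n|\leq2R$ is of exact order $R^{-(d+1)(m+1)/2m}$.
\end{corollary}
{\bf Proof.} By (\ref{Kest}) and Lemma \ref{mom}, modulo a function holomorphic for $m\Re\alpha>d-\frac12$,
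$$
\sum_n\mu_n^{-w}=\frac{2^{2\nu}\Gamma(\nu)\Gamma(\alpha)}{(4\pi)^{\frac{d+1}2}(m+1)\Gamma(w)}\cdot\frac1{m\alpha-d}\int_{|x|=1}P^{-\alpha}dS .
$$
The residue at $w=\rho$ is
$$
\frac{\Gamma(\frac{d+1}2)}{\pi^{\frac{d+1}2}\Gamma(\rho)}\int e^{-P}dx
=\frac{(2\pi)^{-d}}{\Gamma(\rho)}\iint e^{-|\xi|-P}dx\,d\xi
=\frac\rho{(2\pi)^d}\,{\rm vol}\{|\xi|+P\leq1\}.
$$
By Proposition \ref{loc}, the series $\sum(\mu_n^{-w}-|\mu_n|^{-w})$ is holomorphic for $\Re w>\rho-\frac12$. The Wiener--Ikehara theorem gives (\ref{count}). The second assertion follows from (\ref{sr}), since $w_0-\rho=-(d+1)(m+1)/2m$. \sq

\begin{corollary}
Let $d\geq2$. Among the homogeneous positive elliptic polynomials of degree $m$ for which $\{P\leq1\}$ has a given volume, $\gamma_P$ is smallest exactly when $P$ is radial. In particular, a homogeneous positive elliptic polynomial on $\R^d$ with the same spectrum as $a|x|^m$, $a>0$, is equal to $a|x|^m$.
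\end{corollary}
{\bf Proof.} Let $\Omega=\{P\leq1\}$, with outer normal ${\bf n}$, and let $s=\frac{d+1}2>1$. On $\partial\Omega$ we have $|\nabla P|=m/(x\cdot{\bf n})$, and $\int_{\partial\Omega}x\cdot{\bf n}\,dS=d|\Omega|$. By homogeneity and Jensen's inequality,
$$
\frac{d+(m-1)s}{m^s}\int_\Omega|\nabla P|^sdx=\int_{\partial\Omega}(x\cdot{\bf n})^{1-s}dS\geq|\partial\Omega|^s\,(d|\Omega|)^{1-s}.
$$
Equality holds only if $x\cdot{\bf n}$ is constant. Together with the isoperimetric inequality, this shows that the minimum is attained exactly when $\Omega$ is a ball centred at $0$. Finally, the spectrum determines $m$ by Proposition \ref{loc}, then $|\Omega|$ by (\ref{count}), and $\gamma_P$ by (\ref{sr}). \sq

\section{Appendix}

We give the integrals behind (\ref{B}). For $0\leq\tau\leq1$ put $\xi=1-2\tau$. Then
$$
G=\frac{\xi^2}8-\frac1{24},\qquad U:=4y^2G_y=S(y)\cosh(y\xi)-1 .
$$
At $\tau=0$ these functions take the values $G(0)=\frac1{12}$ and $U(0)=c-1$, where $c=y\coth y$. Direct integration, with $S^2=c^2-y^2$, gives
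\begin{align*}
\ov{G^2}&=\frac1{720},&
\ov{UG}&=\frac1{12}-\frac{c-1}{4y^2},\\
\ov{U^2}&=\frac{c^2+c-y^2}2-1,&
\ov{U^2G}&=\frac c{24}-\frac{19}{96}+\frac{(c-1)(16-c)}{32y^2},\\
\ov{U^3}&=2-\frac32c-\frac12c^2+\frac56y^2,&
\ov{UG^2}&=\frac1{180}+\frac3{2y^2}\,\ov{UG}-\frac{c-1}{24y^2}.
\end{align*}
In (\ref{defB}), the coefficients of $up$, $u\ell$, $A$ and $B$ are respectively
$$
-U(0),\qquad-4y^2G(0),\qquad-U(0)^2,\qquad-4y^2U(0)G(0).
$$
The three remaining coefficients are
\begin{align*}
p^2:&\quad\tfrac12\big(\ov{U^2}-U(0)^2\big)+\tfrac32\ov{U^3}=y^2+2-c-c^2,\\
q:&\quad4y^2\big(\ov{UG}-U(0)G(0)\big)+8y^2\,\ov{U^2G}=(c-1)(3-\tfrac14c)-\tfrac{11}{12}y^2,\\
r:&\quad8y^4\big(\ov{G^2}-G(0)^2+\ov{UG^2}\big)=y^2-(c-1)(3+\tfrac13y^2).
\end{align*}

\end{document}
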